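\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{Minimax rates for estimating the stationary density in SDEs driven by a fractional Brownian motion with confining drift}
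\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax rate for the pointwise estimation of the invariant density of an additive fractional SDE observed on $[0,T]$, for every Hurst parameter $H\in(0,1)$, every dimension $d$ and every anisotropic H\"older class. For isotropic smoothness $\beta$, the optimal mean squared error is the sum of $T^{2H-2}$ and a local term. The local term is $1/T$ if $dH<1$, $(\log T)/T$ if $dH=1$, and $T^{-2\alpha/(2\alpha+d-1/H)}$ if $dH>1$, where $\alpha=\max(\beta,1/H)$. A kernel estimator attains this rate. This improves all the rates of Amorino, Nualart, Panloup and Sieber and answers their question on lower bounds. The drift is only assumed to be Lipschitz and confining, with no restriction on its lack of convexity. For such drifts we also prove that correlations decay at the optimal rate $t^{2H-2}$, and that convergence to equilibrium is at least stretched exponential.

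\medskip\noindent
MSC class: primary 60G22, 62G07; secondary 60H10, 62C20, 62M09.
\end{abstract}

\section{Introduction}

Fractional Brownian motion (fBm) is the basic model of a self-similar noise with memory. It is used in hydrology, finance and network traffic, where data are often rougher or more persistent than Brownian motion. A system forced by such a noise is not Markovian, and the usual tools of inference for diffusions (generators, spectral gaps, Fokker--Planck equations) are not available.

We consider the equation in $\R^d$
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma\,dB_t,
\end{equation}
where $\sigma$ is an invertible matrix and $B$ is a standard $d$-dimensional fBm with Hurst parameter $H\in(0,1)$. A stationary solution is observed on $[0,T]$, and we want to estimate its marginal density $\pi$ at a point. All rates below refer to the mean squared error.

For $H=1/2$ the answer is known. The rate is $1/T$ in dimension one \cite{Kut}. For $d\ge3$ and smoothness $\beta$, Dalalyan and Rei\ss{} \cite{DR} obtained $T^{-2\beta/(2\beta+d-2)}$, and Strauch \cite{Str} considered anisotropic classes. Amorino and Gloter \cite{AG} found the exact anisotropic minimax rates for $d\ge2$, logarithmic factors included. The observation that rough paths allow faster rates than independent samples goes back to Castellana and Leadbetter \cite{CL}.

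For $H\neq1/2$, Bertin, Klutchnikoff, Panloup and Varvenne \cite{BKPV} obtained rates for contractive drifts. The best rates we know of are those of Amorino, Nualart, Panloup and Sieber \cite{ANPS}. They assume that $b$ is Lipschitz and that
\begin{equation}\label{semi}
\langle b(x)-b(y),x-y\rangle\le
\begin{cases}-\kappa|x-y|^2,&|x|,|y|\ge R,\\ \lambda|x-y|^2,&\text{otherwise},\end{cases}
\end{equation}
with $\lambda$ \emph{small enough}. Let $\bar\beta$ be the harmonic mean of the smoothness parameters. Their Theorem~1 gives
\begin{equation}\label{old1}
T^{-\frac{\bar\beta}{\bar\beta+d}}\quad(H<\tfrac12),\qquad\qquad T^{-\frac{2(1-H)\bar\beta}{\bar\beta+d}+\epsilon}\quad(H>\tfrac12).
\end{equation}
For $H<1/2$, their Theorem~2 raises the exponent, up to $\epsilon$, to
\begin{equation}\label{old2}
\frac{2\bar\beta}{2\bar\beta+\alpha_{d,H}}\wedge\frac{2(1-H)\bar\beta}{\bar\beta+d},\qquad \alpha_{d,H}=\Big(2d-\frac1H\Big)\vee\frac{4d}{5-2H}.
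\end{equation}
These rates do not approach the Brownian ones as $H\to1/2$. Lower bounds are posed as an open problem in \cite[Remark 5]{ANPS}, the obstacle being that $\pi$ is not an explicit function of $b$.

\subsection{Our contribution}

We find the minimax rate for all $H$, all $d$ and all anisotropic H\"older classes (Theorems \ref{th:upper} and \ref{th:lower}). In the isotropic case, with $\alpha=\beta\vee\frac1H$, it is
\[
T^{2H-2}+\begin{cases}
T^{-1}&\text{if }dH<1,\\
T^{-1}\log T&\text{if }dH=1,\\
T^{-\frac{2\alpha}{2\alpha+d-1/H}}&\text{if }dH>1.
\end{cases}
\]
Thus roughness removes $1/H$ dimensions, and long memory contributes an additive term which does not interact with the bandwidth. We do not assume \eqref{semi}. It is enough that $b$ is Lipschitz and that $\langle b(x),x\rangle\le A-\kappa|x|^2$, which covers \eqref{semi} with arbitrary $\lambda$.

The proof has three parts.

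\emph{Loss of memory.} We extract from $B$ a sequence of independent Gaussian bumps with compact support. Given the rest of the noise, the solution is a Markov chain, and coupling two copies of this chain does not alter the future noise. We obtain convergence to equilibrium at the rate $\exp(-ct^{1\wedge(2-2H)})$. For general non-convex drifts, the coupling of Hairer \cite{Hai} gives a polynomial rate with exponent below $1/8$. Faster rates were obtained by Panloup and Richard \cite{PR} for $\lambda=0$, and by Li and Sieber \cite{LS}, whose rate is exponential, for small $\lambda$.

\emph{Decay of correlations.} The arguments of \cite{BKPV,ANPS}, like those of \cite{PP} for occupation measures, go through the law of $X_t$ given the past, which relaxes slowly. We estimate covariances directly by a Wiener chaos expansion, and bound $\Cov(F(X_0),G(X_t))$ by $C\|F\|_1\|G\|_1t^{2H-2}$. As in the reduction principle of Taqqu \cite{Taq}, the leading term comes from the first chaos.

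\emph{Lower bound.} We perturb the fractional Ornstein--Uhlenbeck drift on small scales and expand the invariant density to first order, controlling all derivatives of the remainder. This expansion replaces the explicit relation between $b$ and $\pi$ used in \cite{AG}.

Section \ref{s:main} states the results. Section \ref{s:prel} contains the decomposition of the noise and the coupling, and Section \ref{s:chaos} the covariance bound. The two theorems are proved in Section \ref{s:proofs}. The expansion of the density is proved in Appendix \ref{a:pert}, and the bias bound in Appendix \ref{a:bias}.

\medskip
\noindent\textbf{Notations.} Throughout,
\[
\nu=1/H,\qquad\gamma=1\wedge(2-2H).
\]
We write $\|\cdot\|_p$ for $L^p$ norms, with respect to Lebesgue measure for functions and to $\PP$ for random variables. We set $\osc(w;I)=\sup_{u,v\in I}|w_u-w_v|$. The canonical basis of $\R^d$ is $\mathbf u_1,\dots,\mathbf u_d$, and $\mu$ denotes a multi-index. The positive constants $c,C$ may change from line to line. They may depend on $H,d,\sigma$, the kernel, the parameters of the classes below, and orders of derivatives or moments. They never depend on the particular drift, on time or on the bandwidth. We write $a\asymp a'$ if $ca\le a'\le Ca$.

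\section{Model assumptions and main results}\label{s:main}

Fix $0<\kappa\le\ell$ and $A>0$. Our assumption on the drift is the following.

\medskip
\noindent$\mathbf{(C)}$: \emph{For all $x,y\in\R^d$, $\ |b(x)-b(y)|\le\ell|x-y|$ and $\langle b(x),x\rangle\le A-\kappa|x|^2$.}
\medskip

It implies $|b(0)|\le A+\ell$. A Lipschitz drift satisfying \eqref{semi}, with any $\lambda$, satisfies $\mathbf{(C)}$ with $\kappa/2$ and some $A$, as one sees by fixing $y$ with $|y|=R$.

We use the Mandelbrot--Van Ness representation
\begin{equation}\label{mvn}
B_t=c_H\int_\R\big[(t-u)_+^{H-\frac12}-(-u)_+^{H-\frac12}\big]\,dW_u,\qquad t\in\R,
\end{equation}
where $W$ is a two-sided Brownian motion. The filtration $(\F_t)_{t\in\R}$ is such that the increments of $W$ before $t$ are $\F_t$-measurable and those after $t$ are independent of $\F_t$. Solutions of \eqref{sde} are always adapted. A solution on $\R$ is \emph{stationary} if the law of $(X_{t+\cdot},W_{t+\cdot}-W_t)$ does not depend on $t$. This is the stationary regime of \cite{Hai,ANPS}.

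\begin{proposition}\label{p:erg}
Assume $\mathbf{(C)}$. A stationary solution exists, and its law $\PP_b$ on $\mathcal C(\R_+,\R^d)$ is unique. Every solution $X$ on $\R_+$ satisfies
\[
\big\|\mathcal L\big((X_{t+u})_{u\ge0}\big)-\PP_b\big\|_{\rm TV}\le C(1+\E|X_0|)\,e^{-ct^\gamma},\qquad t\ge0.
\]
\end{proposition}

\begin{proposition}\label{p:cov}
Assume $\mathbf{(C)}$ and let $X$ be stationary. For all bounded integrable $F,G:\R^d\to\R$ and all $t\ge1$,
\[
|\Cov(F(X_0),G(X_t))|\le C\|F\|_1\|G\|_1\times\begin{cases}t^{2H-2}&\text{if }H\ne1/2,\\ e^{-ct}&\text{if }H=1/2.\end{cases}
\]
\end{proposition}

The exponent $2H-2$ is attained by the fractional Ornstein--Uhlenbeck process \cite{CKM}. We denote by $\pi=\pi_b$ the density of the stationary marginal. It is continuous, by Proposition \ref{p:bias} below.

\begin{definition}
Let $\beta\in(0,\infty)^d$ and $L>0$. A function $g$ belongs to $\mathcal H_d(\beta,L)$ if, for all $i\le d$, $0\le k\le\lfloor\beta_i\rfloor$ and $t\in\R$,
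\[
\|\partial_i^kg\|_\infty\le L,\qquad \big\|\partial_i^{\lfloor\beta_i\rfloor}g(\cdot+t\mathbf u_i)-\partial_i^{\lfloor\beta_i\rfloor}g\big\|_\infty\le L|t|^{\beta_i-\lfloor\beta_i\rfloor}.
\]
We denote by $\Sigma$ the set of drifts $b$ which satisfy $\mathbf{(C)}$ and $\pi_b\in\mathcal H_d(\beta,L)$.
\end{definition}

We order the coordinates so that $\beta_1\le\dots\le\beta_d$, and we set
\[
\alpha_i=\beta_i\vee\nu\quad(1\le i\le d),\qquad\alpha_{d+1}=\infty .
\]
Fix an integer $m_0>\alpha_d$ and a bounded function $K$, supported in $[-1,1]$, with $\int K=1$ and $\int u^jK(u)\,du=0$ for $1\le j<m_0$. For $h\in(0,1]^d$, the kernel estimator is
\[
\hat\pi_{h,T}(x)=\frac1T\int_0^T\mathbb K_h(x-X_t)\,dt,\qquad\mathbb K_h(z)=\prod_{i=1}^d\frac1{h_i}K\Big(\frac{z_i}{h_i}\Big),
\]
where $X$ is stationary. Its variance and bias are bounded as follows.

\begin{proposition}\label{p:var}
Assume $\mathbf{(C)}$. For all $T\ge1$, $h\in(0,1]^d$ and $x\in\R^d$,
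\[
\Var(\hat\pi_{h,T}(x))\le C\Big(\frac{V(h)}T+T^{2H-2}\Big),\qquad V(h)=\int_0^1\prod_{i=1}^d\frac1{h_i\vee t^H}\,dt .
\]
\end{proposition}

\begin{proposition}\label{p:bias}
Under $\mathbf{(C)}$, the stationary marginal has a bounded continuous density, and $\|\mathbb K_h*\pi-\pi\|_\infty\le C\sum_ih_i^{\nu}$. If $b\in\Sigma$, then $\|\mathbb K_h*\pi-\pi\|_\infty\le C\sum_ih_i^{\alpha_i}$.
\end{proposition}

To state the rate, define
\[
D=\sum_{i=1}^d\frac{1\wedge(i-\nu)_+}{\alpha_i},\qquad
\iota=\begin{cases}1&\text{if }\nu\in\{2,\dots,d\}\text{ and }\alpha_\nu<\alpha_{\nu+1},\\0&\text{otherwise.}\end{cases}
\]
In words, $D$ is the sum of the $1/\alpha_i$ after discarding the $1/H$ least regular directions, the last of them possibly only in part. Set
\[
\eps_T=\Big(\frac{(\log T)^\iota}T\Big)^{\frac1{2+D}},\qquad\mathcal R_T=\eps_T^2+T^{2H-2}.
\]

\begin{theorem}\label{th:upper}
Let $H\in(0,1)$, $d\ge1$, $T\ge3$ and $h_i=\eps_T^{1/\alpha_i}$. Then
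\[
\sup_{b\in\Sigma}\ \sup_{x\in\R^d}\ \E_b\big[|\hat\pi_{h,T}(x)-\pi_b(x)|^2\big]\le C\,\mathcal R_T .
\]
For $\alpha_1=\dots=\alpha_d=1/H$, the bound holds for all drifts satisfying $\mathbf{(C)}$.
\end{theorem}

\begin{theorem}\label{th:lower}
Let $H\in(0,1)$, $d\ge1$, $\beta\in(0,\infty)^d$, $\kappa<\ell$ and $x_0\in\R^d$. There exist $A_0,L_0,T_0,c>0$ such that, for $A\ge A_0$, $L\ge L_0$ and $T\ge T_0$,
\[
\inf_{\tilde\pi_T}\ \sup_{b\in\Sigma}\ \E_b\big[|\tilde\pi_T-\pi_b(x_0)|^2\big]\ge c\,\mathcal R_T ,
\]
where the infimum is over all measurable functions of $(X_t)_{t\in[0,T]}$. This remains true if $\Sigma$ is restricted to smooth drifts satisfying \eqref{semi} with $R=0$.
\end{theorem}

\begin{remark}
The weights $1\wedge(i-\nu)_+$ are nondecreasing in $i$ and add up to $(d-\nu)_+$. By Chebyshev's sum inequality, $D\le(d-\nu)_+/\bar\beta$. Since $(d-\nu)_+<d\wedge\alpha_{d,H}$, the rate $\mathcal R_T$ is smaller than those in \eqref{old1} and \eqref{old2} by a power of $T$, for all values of the parameters. For $H=1/2$ and $\beta_1\ge2$ it is the rate of \cite{AG}, with the same condition for the presence of the logarithm.
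\end{remark}

\begin{remark}
No smoothness assumption on $\pi$ is needed in low dimension. Under $\mathbf{(C)}$ alone the rate is $T^{-\gamma}$ when $dH<1$. The same holds when $H>1/2$ and $H\ge1-1/d$, since then $2/(1+dH)\ge2-2H$. In particular it holds for $d\le2$ and every $H\neq1/2$.
\end{remark}

\subsection{Discrete observations}

For $\Delta\in(0,1]$, let $\check\pi_{h,n}(x)=\frac1n\sum_{k=0}^{n-1}\mathbb K_h(x-X_{k\Delta})$. Let $\bar\alpha$ be the harmonic mean of $\alpha_1,\dots,\alpha_d$.

\begin{corollary}\label{c:disc}
Let $T=n\Delta\ge3$ and $h_i=(\eps_T\vee n^{-\bar\alpha/(2\bar\alpha+d)})^{1/\alpha_i}$. For all $b\in\Sigma$ and $x\in\R^d$,
\[
\E_b\big[|\check\pi_{h,n}(x)-\pi_b(x)|^2\big]\le C\big(\mathcal R_T+n^{-\frac{2\bar\alpha}{2\bar\alpha+d}}\big).
\]
\end{corollary}

This improves \cite[Theorem 3]{ANPS}. By Theorem \ref{th:lower}, it is optimal when the first term dominates. We do not study optimality for sparser sampling, nor adaptation to unknown smoothness.

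\section{Preliminary bounds}\label{s:prel}

We assume $\mathbf{(C)}$ from now on. We fix $\tau\le\kappa/(8\ell^2)$ such that $1/(2\tau)$ is an integer, so that $\tau\le1/2$ and $\ell\tau\le1/8$. A path $x$ is \emph{driven by} a continuous path $w$ if $dx_t=b(x_t)dt+dw_t$. For $t\in\R$ and an integer $n\ge0$, define the seminorm
\[
\NN_{t,n}(w)=\sum_{j\ge0}e^{-\kappa(j-n)_+/2}\osc(w;[t-j-1,t-j]).
\]
Note that $\NN_{t-n,0}\le\NN_{t,n}$.

\begin{lemma}\label{l:lyap}
If $x$ is driven by $w$ and $s\le t$, then
\begin{align}
|x_t|&\le e^{-\kappa(t-s)/2}|x_s|+C\big(1+\osc(w;[s,t])\big),\label{ly1}\\
|x_t|&\le e^{-\kappa(t-s)/2}|x_s|+C\big(1+\NN_{t,0}(w)\big).\label{ly2}
\end{align}
A stationary solution satisfies $|X_t|\le C(1+\NN_{t,0}(\sigma B))$ almost surely. Finally, there is a constant $M_0$ such that
\begin{equation}\label{tail}
\PP\big(\NN_{t,n}(\sigma B)>M_0n\big)\le Ce^{-cn^\gamma},\qquad n\ge1.
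\end{equation}
\end{lemma}

\begin{proof}
The path $y_u=x_u-(w_u-w_s)$ satisfies $\frac d{du}|y_u|^2\le2A-\kappa|y_u|^2+\ell^2\kappa^{-1}\osc(w;[s,t])^2$ on $[s,t]$. This gives \eqref{ly1}. Iterating over unit intervals gives \eqref{ly2}, and letting $s\to-\infty$ gives the stationary bound.

The variable $\NN_{t,n}(\sigma B)$ has mean at most $Cn$. It is the supremum of the centred Gaussian variables $\sum_ja_j\langle v_j,\sigma(B_{u_j}-B_{u'_j})\rangle$, where $a_j=e^{-\kappa(j-n)_+/2}$, $|v_j|\le1$ and $u_j,u_j'\in[t-j-1,t-j]$. For $|j-k|\ge2$, the covariance of the terms of indices $j$ and $k$ is at most $Ca_ja_k|2H-1||j-k|^{2H-2}$ in absolute value. Hence these variables have variance at most $Cn^{1\vee2H}$. The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} yields \eqref{tail}.
\end{proof}

\subsection{Splitting the noise}

We recall some fractional calculus, see \cite{SKM,PT}. For $g\in L^2(\R)$, let $\mathcal Ig$ be given by \eqref{mvn} with $g(u)du$ in place of $dW_u$. Shifting $W$ by $\int g$ shifts $B$ by $\mathcal Ig$, and $|\mathcal Ig(t)-\mathcal Ig(s)|\le|t-s|^H\|g\|_2$.

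Let $\DD$ be the Fourier multiplier $(i\xi)^{H-1/2}/(c_H\Gamma(H+\frac12))$. Up to a constant, it is the left-sided fractional integral of order $\frac12-H$, or derivative of order $H-\frac12$. In particular it is causal: $\DD f$ on $(-\infty,t]$ depends only on $f$ on $(-\infty,t]$. For bounded $f$ with compact support, set $\|f\|_*=\|\DD f\|_2$. Then
\begin{equation}\label{norm}
\|f\|_*^2=c\begin{cases}
\iint\langle f(s),f(t)\rangle|t-s|^{-2H}\,ds\,dt&\text{if }H<1/2,\\
\int|f(t)|^2\,dt&\text{if }H=1/2,\\
\iint|f(t)-f(s)|^2|t-s|^{-2H}\,ds\,dt&\text{if }H>1/2.
\end{cases}
\end{equation}
When this is finite, $\mathcal I\DD f(t)=\int_0^tf$. For an interval $I$ we have $\|\one_I\|_*=c|I|^{1-H}$.

The \emph{tent} with centre $a$ and radius $r$ is $e_{a,r}(t)=(1-|t-a|/r)_+$. We abbreviate $e_a=e_{a,\tau}$. Tents \emph{tile} an interval if their supports cover it exactly and do not overlap.

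\begin{lemma}\label{l:split}
There is $c_*>0$ with the following property. Let $(e_{a_j,r_j})_j$ be a finite family of tents supported in $[s,\infty)$. Assume either that it has at most two elements, or that all radii equal $\tau$ and the supports do not overlap. Then, on an extension of the probability space,
\[
\sigma B=\omega+\sum_j\zeta_j\,e_{a_j,r_j},
\]
where the $\zeta_j$ are independent centred Gaussian vectors with covariances $c_*^2r_j^{2H}\sigma\sigma^\top$, and $(\zeta_j)_j$ is independent of the $\sigma$-field $\G$ generated by $\F_s$ and all the increments of $\omega$.
\end{lemma}

\begin{proof}
Let $g_j=c_*r_j^H\DD\dot e_{a_j,r_j}$. We first check that the Gram matrix $\mathsf G$ of $(g_j)$ in $L^2$ satisfies $\mathsf G\le I$ if $c_*$ is small. For two tents this follows from $\|\dot e_{a,r}\|_*=cr^{-H}$. In the other case, let $u=\sum_jc_je_{a_j}$. If $H\le1/2$, then $|\xi|^{2H+1}\le1+\xi^2$ gives $\|\dot u\|_*^2\le C(\|u\|_2^2+\|\dot u\|_2^2)\le C\sum c_j^2$. If $H>1/2$, the step function $\dot u$ satisfies $\|\dot u(\cdot+r)-\dot u\|_2^2\le C(1\wedge|r|)\sum c_j^2$, and \eqref{norm} gives the same bound.

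Take independent standard Gaussian vectors $\xi'_k$, independent of everything else, and set
\[
\xi_j=\int g_j\,dW+\sum_k\big((I-\mathsf G)^{1/2}\big)_{jk}\,\xi'_k,\qquad\zeta_j=c_*r_j^H\sigma\xi_j .
\]
The $\xi_j$ are independent and standard. By causality, $g_j$ vanishes before $s$. The increments of $B$ are those of $\tilde B_t=c_H\int_s^\infty(t-u)_+^{H-1/2}dW_u$ plus $\F_s$-measurable variables, and $(\tilde B,\xi)$ is a Gaussian family independent of $\F_s$. Moreover $\E[\tilde B_t\xi_j^\top]=c_*r_j^He_{a_j,r_j}(t)I$. Hence $\sigma\tilde B-\sum_j\zeta_je_{a_j,r_j}$ is uncorrelated with $\xi$, and so independent of it.
\end{proof}

We call this operation \emph{splitting} the noise along the tents. We denote by $\varphi$ the density of $\zeta_j$ when $r_j=\tau$. A tent has total variation $2$, so
\begin{equation}\label{Ncomp}
|\NN_{t,n}(\sigma B)-\NN_{t,n}(\omega)|\le2\sum_j|\zeta_j| .
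\end{equation}

Let $r\le\tau$, fix a path $\omega$ and a value $x_{a-r}$, and let $x^z$ be driven by $\omega+ze_{a,r}$ on $[a-r,a]$. Since $\ell r\le1/8$, we have $\sup|x^z-x^{z'}|\le2|z-z'|$. Therefore the map $\Psi(z)=x^z_a$ satisfies
\begin{equation}\label{Psi}
\Psi-\mathrm{id}\text{ is }\tfrac12\text{-Lipschitz}.
\end{equation}
Any map with this property is a bijection with $2$-Lipschitz inverse. So, if $\zeta$ has density $\varphi$ and $\chi\ge0$,
\begin{equation}\label{smooth}
\E\big[|F(\Psi(\zeta))|\,\chi(\zeta)\big]\le2^d\|\chi\varphi\|_\infty\|F\|_1 .
\end{equation}

\begin{lemma}\label{l:dens}
Let $X$ be a solution on $[s,\infty)$ and let $a>s$.
\begin{enumerate}
\item[(i)] If $Q$ is a product of intervals of lengths $h_i\in(0,\infty]$, then
\[
\PP(X_a\in Q\mid\F_s)\le C\prod_{i=1}^d\Big(1\wedge\frac{h_i}{1\wedge(a-s)^H}\Big).
\]
\item[(ii)] If $a\ge s+\tau$, then $\E[|F(X_a)|\mid\F_s]\le C\|F\|_1$, and for all $t\in\R$ and $n\ge1$,
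\[
\E\big[|F(X_a)|\one_{\{\NN_{t,n}(\sigma B)>3M_0n\}}\big]\le C\|F\|_1e^{-cn^\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Split along $e_{a,r}$ with $r=\tau\wedge(a-s)$. Given $\G$, we have $X_a=\Psi(\zeta)$ with $\Psi$ as in \eqref{Psi}.

For $I\subset\{1,\dots,d\}$, condition also on $\zeta_{I^c}$. The map $\zeta_I\mapsto\Psi(\zeta)_I$ still satisfies \eqref{Psi}, and the conditional density of $\zeta_I$ is at most $Cr^{-H|I|}$. Hence $\PP(X_a\in Q\mid\G)\le C\prod_{i\in I}h_ir^{-H}$. Optimizing over $I$ gives (i).

The first claim of (ii) is \eqref{smooth}. By \eqref{Ncomp}, the event in the second claim is contained in $\{\NN_{t,n}(\omega)>2M_0n\}\cup\{2|\zeta|>M_0n\}$. The first of these events is in $\G$, and has probability at most $Ce^{-cn^\gamma}$ by \eqref{tail} and \eqref{Ncomp}. It remains to apply \eqref{smooth} with $\chi=1$ on the first event, and with $\chi(z)=\one_{\{2|z|>M_0n\}}$ for the second.
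\end{proof}

\subsection{TV-bounds given the rest of the noise}

A tent adds no net displacement to the noise. The next lemma shows that it can nevertheless steer the solution, because the drift is confining. Deriving a minorization from controllability is a familiar idea for Markov chains, see for instance \cite{Shi}.

\begin{lemma}\label{l:doeblin}
Let $|x|\le M$ and $\osc(\omega;[a-\tau,a+\tau])\le M$. Let $\Theta(z)$ be the value at time $a+\tau$ of the path which starts from $x$ at time $a-\tau$ and is driven by $\omega+ze_a$. If $\zeta$ has density $\varphi$, then $\PP(\Theta(\zeta)\in E)\ge c_M\Leb(E)$ for every Borel subset $E$ of the unit ball, with $c_M>0$ independent of $x$, $\omega$ and $b$.
\end{lemma}

\begin{proof}
Write the path as $y^z_t+ze_a(t)$. Then
\[
y_t^z=x+\omega_t-\omega_{a-\tau}+\int_{a-\tau}^tb\big(y_u^z+ze_a(u)\big)\,du,\qquad\Theta(z)=y^z_{a+\tau}.
\]
Since $\int e_a=\tau$ and $2\ell\tau\le1/2$, we get $\sup|y^z|\le C_M+2\ell\tau|z|$ and $\sup|y^z-y^{z'}|\le2\ell\tau|z-z'|$. In particular, $\Theta$ is $1$-Lipschitz.

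Treating $|v|\le1$ and $|v|>1$ separately, $\mathbf{(C)}$ gives $\langle b(v),v\rangle\le C|v|-\kappa|v|^2$. Hence $\langle b(uz),z\rangle\le C|z|-\kappa u|z|^2$ for $u>0$. It follows that
\[
\langle\Theta(z),z\rangle\le2M|z|+\int_{a-\tau}^{a+\tau}\langle b(ze_a(u)),z\rangle\,du+2\ell\tau|z|\sup|y^z|
\le C_M|z|-(\kappa\tau-4\ell^2\tau^2)|z|^2 ,
\]
and $\kappa\tau-4\ell^2\tau^2\ge\kappa\tau/2$. So there is $R_M$ such that $\langle\Theta(z)-v,z\rangle<0$ whenever $|z|=R_M$ and $|v|\le1$. By Brouwer's theorem, the image under $\Theta$ of the ball $\{|z|\le R_M\}$ contains the unit ball. As $\Theta$ is $1$-Lipschitz, $\Leb\{|z|\le R_M:\Theta(z)\in E\}\ge\Leb(E)$. We take $c_M=\min_{|z|\le R_M}\varphi(z)$.
\end{proof}

\begin{lemma}\label{l:couple}
Let $n\ge1$ be an integer, let $e_{a_1},\dots,e_{a_m}$ tile $[s,s+n]$, and let $\zeta_1,\dots,\zeta_m$ be independent with density $\varphi$. Let $\omega,x,x'$ be deterministic, with $\NN_{s+n,n}(\omega)$, $|x|$ and $|x'|$ at most $Mn$. Consider the paths driven by $\omega+\sum_k\zeta_ke_{a_k}$ which start from $x$ and $x'$ at time $s$. Their laws at time $s+n$ are at total variation distance at most $C_Me^{-c_Mn}$.
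\end{lemma}

\begin{proof}
At the times $s+2\tau k$, $0\le k\le m=n/(2\tau)$, the two paths form Markov chains $Y_k,Y'_k$ with the same time-dependent transitions. Let $o_k$ be the oscillation of $\omega$ on the $k$th tile, so that $\sum_ko_k\le Mm$. By \eqref{ly1}, $|Y_k|\le e^{-\kappa\tau}|Y_{k-1}|+C(1+o_k+|\zeta_k|)$. Thus
\[
\sum_{k<m}|Y_k|\le C\Big(|x|+m+\sum_ko_k+\sum_k|\zeta_k|\Big).
\]
By the exponential Markov inequality, there is $M'$, depending on $M$, such that this is at most $M'm$ with probability at least $1-e^{-m}$. The same holds for $Y'$.

Couple the chains by using a maximal coupling of their transitions at each step. Once equal, they remain equal. Call step $k$ good if $|Y_{k-1}|+|Y'_{k-1}|+o_k\le2(2M'+M)$. With probability at least $1-2e^{-m}$, at least $m/2$ steps are good. By Lemma \ref{l:doeblin}, the chains meet at a good step with conditional probability at least some $p\in(0,1)$ depending on $M$. If $N_k$ is the number of good steps up to $k$, then $\one_{\{Y_k\ne Y_k'\}}(1-p)^{-N_k}$ is a supermartingale. Hence $\PP(Y_m\ne Y'_m)\le2e^{-m}+(1-p)^{m/2}$.
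\end{proof}

\begin{proof}[Proof of Proposition \ref{p:erg}]
Let $X^s$ be the solution started from $0$ at time $s$, extended by $0$ before $s$. By \eqref{ly2}, $\sup_{s,t}\E|X^s_t|<\infty$. By \eqref{ly1} and the equation, the laws of $(X^s,W,B)$ are then tight for locally uniform convergence. Average these laws over $s\in[-n,0]$ and take a limit point as $n\to\infty$. The limit is shift invariant and solves \eqref{sde}. The independence of the increments of $W$ after $t$ from $X$ and the increments of $W$ before $t$ passes to the limit. We thus get a stationary solution.

Now let $X$ be any solution on $\R_+$. We may assume $t\ge2$. Let $n=\lfloor t/2\rfloor$, and split along tents tiling $[n,2n]$. For $M$ large, \eqref{tail} and \eqref{Ncomp} show that the event
\[
\{\NN_{2n,n}(\omega)\le Mn\}\cap\{|X_0|\le e^{\kappa n/2}\}\in\G
\]
has probability at least $1-C(1+\E|X_0|)e^{-cn^\gamma}$. On this event, \eqref{ly2} gives $|X_n|+|X^0_n|\le Cn$, and Lemma \ref{l:couple} applies conditionally on $\G$. After time $2n$, each path is the same function of $\omega$ and of its position at time $2n$. So the laws of $X_{t+\cdot}$ and $X^0_{t+\cdot}$ are within $C(1+\E|X_0|)e^{-cn^\gamma}$ in total variation.

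This applies in particular to any stationary solution, for which $\E|X_0|\le C$. Since the law of $X^0$ does not depend on the probability space, both uniqueness and the stated bound follow.
\end{proof}

We shall need a version of this argument involving only the $L^1$ norm of the test function.

\begin{lemma}\label{l:local}
Let $n\ge2$ be an integer, and let $u$ be a deterministic continuous path with oscillation at most $1$ on every unit interval. Let $X,X'$ be driven by $\sigma(B+u)$ on $[t-n,\infty)$, with $\F_{t-n}$-measurable initial values bounded by $C(1+\NN_{t-n,0}(\sigma B))$. Let $U$ be bounded and measurable with respect to $\F_{t-n}$ and the increments of $B$ after $t+1$. Then, for bounded integrable $F$,
\[
\big|\E\big[U\big(F(X_t)-F(X_t')\big)\big]\big|\le C\|F\|_1\,\E\Big[|U|\big(e^{-cn}+\one_{\{\NN_{t,n}(\sigma B)>3M_0n\}}\big)\Big].
\]
\end{lemma}

\begin{proof}
Split along tents tiling $[t-n,t-1]$, together with $e_t$. Then $U$ and the initial values are $\G$-measurable. Choose a constant $M_1$ such that $\PP(2\sum_j|\zeta_j|\le M_1n)\ge1/2$, and let $E=\{\NN_{t,n}(\omega)>(3M_0+M_1)n\}\in\G$.

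Condition on $\G$ and integrate out the coefficient of $e_t$. By \eqref{smooth}, this replaces $F(X_t)$ and $F(X_t')$ by $\tilde F(X_{t-1})$ and $\tilde F(X'_{t-1})$, with $\|\tilde F\|_\infty\le C\|F\|_1$. Off $E$, Lemma \ref{l:couple} applies on $[t-n,t-1]$ to the path $\omega+\sigma u$. Therefore
\[
\big|\E[F(X_t)-F(X'_t)\mid\G]\big|\le C\|F\|_1(e^{-cn}+\one_E).
\]
Finally, by independence and \eqref{Ncomp},
\[
\E[|U|\one_E]\le2\,\E\big[|U|\one_E\one_{\{2\sum|\zeta_j|\le M_1n\}}\big]\le2\,\E\big[|U|\one_{\{\NN_{t,n}(\sigma B)>3M_0n\}}\big].\qedhere
\]
\end{proof}

\section{The chaos decomposition}\label{s:chaos}

Let $\Pi_k$ be the projection on the $k$th Wiener chaos of $W$. For an interval $I$, let $\mathfrak H_I$ be the closed linear span of the increments on $I$ of the coordinates of $B$. We use two standard facts \cite[Chapter 4]{Jan}.

First, if $\Phi\in L^2$ is measurable with respect to $\mathfrak H_I$, then $\Pi_k\Phi$ lies in the $k$th chaos of $\mathfrak H_I$. If moreover $\Phi'\in L^2$ is measurable with respect to $\mathfrak H_{I'}$, and all correlations between $\mathfrak H_I$ and $\mathfrak H_{I'}$ are at most $\rho$, then
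\begin{equation}\label{geb}
|\E[\Pi_k\Phi\,\Pi_k\Phi']|\le\rho^k\|\Pi_k\Phi\|_2\|\Pi_k\Phi'\|_2 .
\end{equation}
Second, if $B'$ is an independent copy of $B$, Mehler's formula reads
\begin{equation}\label{mehler}
\sum_{k\ge0}2^{-k}\Pi_k\Phi(B)=\E\big[\Phi\big(\tfrac12B+\tfrac{\sqrt3}2B'\big)\mid B\big].
\end{equation}

The next lemma is a form of the local independence of fBm, studied by Norros and Saksman \cite{NS}. We include a short proof.

\begin{lemma}\label{l:angle}
For $0<i,j\le t/2$, all correlations between $\mathfrak H_{[-i,0]}$ and $\mathfrak H_{[t-j,t]}$ are at most $C(ij)^{1-H}t^{2H-2}$.
\end{lemma}

\begin{proof}
It is enough to consider $\xi=\int\langle f,dB\rangle$ and $\xi'=\int\langle g,dB\rangle$, with step functions $f$ on $[-i,0]$ and $g$ on $[t-j,t]$. Then
\[
\E[\xi\xi']=H(2H-1)\iint\langle f(u),g(v)\rangle(v-u)^{2H-2}\,du\,dv .
\]
For $r\in[-i,0]$ we have $\int_r^0f=\E[\xi\int\DD\one_{[r,0]}\,dW]$, and so $|\int_r^0f|\le Ci^{1-H}\|\xi\|_2$. Likewise $|\int_r^tg|\le Cj^{1-H}\|\xi'\|_2$ for $r\in[t-j,t]$. Now integrate by parts in $u$ and in $v$, and use $i^kj^l|\partial_u^k\partial_v^l(v-u)^{2H-2}|\le Ct^{2H-2}$ for $k,l\in\{0,1\}$.
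\end{proof}

Recall that $X^s$ is the solution started from $0$ at time $s$. For bounded integrable $F$ and an integer $n\ge1$, set $\Phi_n=F(X_0^{-n})$. This variable is measurable with respect to $\mathfrak H_{[-n,0]}$. Without contractivity we have no pathwise control on $\Phi_{n+1}-\Phi_n$. The key observation is that its first chaos is nevertheless small.

\begin{lemma}\label{l:chaos}
For all $n\ge1$ and $k\ge0$,
\[
\|\Pi_k\Phi_n\|_2\le C2^k\|F\|_1,\qquad\|\Pi_1(\Phi_{n+1}-\Phi_n)\|_2\le Ce^{-cn^\gamma}\|F\|_1 ,
\]
with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Assume $\|F\|_1=1$. In \eqref{mehler}, fix $B$ and split $B'$ along $e_0$. By \eqref{smooth}, with $\frac{\sqrt3}2\zeta$ in place of $\zeta$, the right-hand side is bounded by $C$. Orthogonality of the chaoses gives the first bound.

For the second bound we may assume $n\ge2$. Let $g\in L^2(\R,\R^d)$ have norm $1$, write $W(g)=\int\langle g,dW\rangle$, and set
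\[
\phi(\vartheta)=\E\big[(\Phi_{n+1}-\Phi_n)(B+\vartheta\,\mathcal Ig)\big]=\E\big[(\Phi_{n+1}-\Phi_n)\,e^{\vartheta W(g)-\vartheta^2/2}\big].
\]
The equality is the Cameron--Martin formula. Lemma \ref{l:local}, with $t=0$, $U=1$ and $u=\vartheta\,\mathcal Ig$, together with \eqref{tail}, gives $|\phi(\vartheta)|\le Ce^{-cn^\gamma}$ for $|\vartheta|\le1$.

The $k$th chaos of $e^{\vartheta W(g)-\vartheta^2/2}$ is $\vartheta^k$ times a variable of norm $1/\sqrt{k!}$. By the first bound,
\[
|\phi(\vartheta)-\phi(0)-\vartheta\phi'(0)|\le C\sum_{k\ge2}\frac{(2|\vartheta|)^k}{\sqrt{k!}}\le C\vartheta^2,\qquad|\vartheta|\le1 .
\]
Taking $\vartheta=e^{-cn^\gamma/2}$, we find $|\phi'(0)|\le Ce^{-cn^\gamma/2}$. Since $\phi'(0)=\E[(\Phi_{n+1}-\Phi_n)W(g)]$ and $g$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{p:cov}}

Assume $\|F\|_1=\|G\|_1=1$. By Lemma \ref{l:dens}(ii) the covariance is bounded for $t\ge1$, so we may take $t$ large. Let $2\le n\le t/2$ and $\Phi'_n=G(X_t^{t-n})$.

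Apply Lemma \ref{l:local} at time $t$ with $U=F(X_0)$, to replace $G(X_t)$ by $\Phi'_n$. Apply it then at time $0$ with $U=\Phi_n'$, to replace $F(X_0)$ by $\Phi_n$. The initial values are admissible by Lemma \ref{l:lyap}, and both errors are bounded by Lemma \ref{l:dens}(ii). The means are treated in the same way with $U=1$. We obtain
\begin{equation}\label{trunc}
\big|\Cov(F(X_0),G(X_t))-\Cov(\Phi_n,\Phi'_n)\big|\le Ce^{-cn^\gamma}.
\end{equation}
If $H=1/2$, then $\Phi_n$ and $\Phi_n'$ are independent, and we take $n=\lfloor t/2\rfloor$.

Otherwise take $n=\lfloor\sqrt t\rfloor$. By Lemma \ref{l:angle}, \eqref{geb} holds with $\rho=Ct^{H-1}$. For large $t$, Lemma \ref{l:chaos} then gives
\[
\sum_{k\ge2}|\E[\Pi_k\Phi_n\,\Pi_k\Phi'_n]|\le C\sum_{k\ge2}(4\rho)^k\le Ct^{2H-2}.
\]
For the first chaos, write $\Pi_1\Phi_n=\sum_{i=1}^n\Pi_1(\Phi_i-\Phi_{i-1})$ with $\Phi_0:=0$. The $i$th term lies in $\mathfrak H_{[-i,0]}$ and has norm at most $Ce^{-ci^\gamma}$. Decomposing $\Pi_1\Phi'_n$ in the same way and using Lemma \ref{l:angle}, we get
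\[
|\E[\Pi_1\Phi_n\,\Pi_1\Phi_n']|\le Ct^{2H-2}\sum_{i,j\ge1}(ij)^{1-H}e^{-ci^\gamma-cj^\gamma}\le Ct^{2H-2}.
\]
With \eqref{trunc}, this completes the proof.\qed

\subsection{Proof of Proposition \ref{p:var}}

Let $F=\mathbb K_h(x-\cdot)$. Then $\|F\|_1\le C$, $\|F\|_\infty\le C\prod h_i^{-1}$, and $F$ is supported in a box with sides $2h_i$. For $0<t\le1$, conditioning on $\F_0$ and using Lemma \ref{l:dens} gives
\begin{equation}\label{short}
|\Cov(F(X_0),F(X_t))|\le C\prod_{i=1}^d(h_i\vee t^H)^{-1}.
\end{equation}
For $t\ge1$ we use Proposition \ref{p:cov}. Hence
\[
\Var(\hat\pi_{h,T}(x))\le\frac2T\int_0^T|\Cov(F(X_0),F(X_t))|\,dt\le\frac CT\big(V(h)+1+T^{2H-1}\big),
\]
and we conclude since $V(h)\ge1$.\qed

\section{Proof of main results}\label{s:proofs}

In this section and in Appendix \ref{a:pert} we write
\[
\eps=\eps_T,\qquad h_i=\eps^{1/\alpha_i},\qquad q=\lceil\nu\rceil,\qquad\mathfrak h=\prod_{q<i\le d}h_i .
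\]
Thus $h_1\le\dots\le h_d\le h_{d+1}=1$. If $dH\ge1$, then $2\le q\le d$ and
\begin{equation}\label{epsD}
h_q^{q-\nu}\,\mathfrak h=\eps^D .
\end{equation}

\subsection{Proof of Theorem \ref{th:upper} and Corollary \ref{c:disc}}

We have $V(h)=\nu\int_0^1s^{\nu-1}\prod_i(h_i\vee s)^{-1}ds$. If $dH<1$, this is bounded and $D=\iota=0$.

Let $dH\ge1$. On $[0,h_q]$, the product is at most $s^{1-q}h_q^{-1}\mathfrak h^{-1}$. Since $\nu>q-1$, this range contributes at most $C\eps^{-D}$. On $[h_q,1]$, the product is at most $s^{-q}\mathfrak h^{-1}(1\wedge h_{q+1}/s)$. This range contributes at most $C\eps^{-D}$ if $q>\nu$, and at most $C\eps^{-D}(1+\log(h_{q+1}/h_q))$ if $q=\nu$. In all cases,
\[
V(h)/T\le C\eps^{-D}(\log T)^\iota/T=C\eps^2 .
\]
The bias is at most $C\eps$ by Proposition \ref{p:bias}, which requires only $\mathbf{(C)}$ when all $\alpha_i$ equal $\nu$. Theorem \ref{th:upper} now follows from Proposition \ref{p:var}.

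For the corollary, let $h$ be the bandwidth chosen there and $F=\mathbb K_h(x-\cdot)$. The variance is at most $\frac2n\sum_{k<n}|\Cov(F(X_0),F(X_{k\Delta}))|$. The term $k=0$ contributes at most $C/(n\prod h_i)$. The bounds in \eqref{short} and Proposition \ref{p:cov} form a nonincreasing function of $t$, so the remaining terms are controlled by its integral. Thus
\[
\Var(\check\pi_{h,n}(x))\le C\Big(\frac1{n\prod_ih_i}+\frac{V(h)}T+T^{2H-2}\Big).
\]
Since $V$ is nonincreasing in each $h_i$, the corollary follows as above.\qed

\subsection{Proof of Theorem \ref{th:lower}}

By Le Cam's two-point method \cite[Section 2.3 and Theorem 2.2]{Tsy}, the minimax risk is at least $c|\pi_{b_1}(x_0)-\pi_{b_0}(x_0)|^2$ whenever $b_0,b_1\in\Sigma$ and the laws $\PP^T_{b_0},\PP^T_{b_1}$ of the observation are within $1/2$ in total variation.

After a translation, which affects only $A_0$, we may assume $x_0=0$. Let $\theta=(\kappa+\ell)/2$. We shall take
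\[
b_0(x)=-\theta(x-\bar x),\qquad b_1=b_0+f,
\]
with $|\bar x|\le1$ and $f$ smooth, $|f(0)|\le1$ and $[f]_{\rm Lip}\le(\ell-\kappa)/4$. These drifts satisfy \eqref{semi} with $R=0$, and $\mathbf{(C)}$ with a fixed $A_0$.

The stationary solution for $b_0$ is the fractional Ornstein--Uhlenbeck process
\[
Z_t=\bar x+\int_{-\infty}^te^{-\theta(t-u)}\sigma\,dB_u .
\]
Its marginal density $\pi_0$ is Gaussian with mean $\bar x$ and covariance $\mathsf C=H\Gamma(2H)\theta^{-2H}\sigma\sigma^\top$. We have $\Cov(Z_0,Z_t)=r_t\mathsf C$, where $r$ is even and continuous, $|r_t|<1$ for $t\neq0$, and $|r_t|\le C|t|^{2H-2}$ \cite{CKM}. The equation gives $1-r_t\sim ct^{2H}$ as $t\downarrow0$. Hence, for $t>0$,
\begin{equation}\label{cond}
\mathcal L(Z_{\pm t}-\bar x\mid Z_0-\bar x=y)=\mathcal L(r_ty+\varsigma_t\mathsf N),\qquad\varsigma_t=\sqrt{1-r_t^2}\asymp1\wedge t^H,
\end{equation}
where $\mathsf N$ is a centred Gaussian vector with covariance $\mathsf C$.

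We use Girsanov's theorem in the following form, in the spirit of \cite{NO}.

\begin{lemma}\label{l:gir}
Let $s<t$ and $v=\sigma^{-1}\DD(f(Z)\one_{[s,t]})$. The solution with drift $b_1$ started from $Z_s$ at time $s$ has the same law on $[s,t]$ as $Z$ under the probability with density
\[
\mathcal E=\exp\Big(\int_s^t\langle v,dW\rangle-\frac12\int_s^t|v_u|^2du\Big).
\]
Consequently,
\begin{equation}\label{tv}
\|\PP^T_{b_1}-\PP^T_{b_0}\|_{\rm TV}\le Ce^{-cT^\gamma}+C\sqrt{\mathcal K},\qquad\mathcal K=\E\|f(Z)\one_{[-T,T]}\|_*^2 .
\end{equation}
\end{lemma}

\begin{proof}
The process $v$ is adapted, by causality. Fix $H'\in((H-\frac12)_+,H)$. For $u\in(s,t]$, the formulas for fractional integrals and derivatives bound $|v_u|$ by
\[
C_{s,t}\big(1+(u-s)^{1/2-H}\big)\big(1+\|Z\|_{\mathcal C^{H'}[s,t]}\big).
\]
By Fernique's theorem, Novikov's condition holds on all short enough subintervals, and so $\E[\mathcal E]=1$ \cite[Corollary 3.5.14]{KS}. Under the new probability, $W-\int v\one_{[s,t]}$ is a Brownian motion, and the law on $\F_s$ is unchanged. The associated fBm $B'$ satisfies $\sigma dB'=\sigma dB-f(Z)du$ on $[s,t]$, that is, $dZ=b_1(Z)du+\sigma dB'$. This proves the first claim.

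Now take $[s,t]=[-T,T]$. Since $\E[-\log\mathcal E]\le C\mathcal K$, Pinsker's inequality shows that the law on $[0,T]$ of this solution is within $C\sqrt{\mathcal K}$ of $\PP^T_{b_0}$. By Proposition \ref{p:erg}, it is also within $Ce^{-cT^\gamma}$ of $\PP^T_{b_1}$.
\end{proof}

In the three steps below, $\delta\in(0,1]$ is a small constant, and we prove that $\mathcal K\le C\delta^2$ with $C$ independent of $\delta$. The right-hand side of \eqref{tv} is then below $1/2$ for small $\delta$ and large $T$.

\medskip\noindent\textbf{Step 1: the term $T^{2H-2}$.} Take $\bar x=\mathbf u_1$ and $f=\theta\delta T^{H-1}\mathbf u_1$. Then $\mathcal K=C\delta^2$ and $\pi_{b_1}=\pi_0(\cdot-\delta T^{H-1}\mathbf u_1)$. Since $\partial_1\pi_0(0)\neq0$, the two densities differ at $0$ by at least $c\delta T^{H-1}$. Both lie in $\mathcal H_d(\beta,L_0)$ for a fixed $L_0$.

\medskip\noindent\textbf{Step 2: the term $\eps^2$ when $dH<1$.} Here $\eps^2=1/T$, so by Step 1 we may assume $H<1/2$. Take $\bar x=0$ and $f(x)=-\delta T^{-1/2}x$. By \eqref{norm}, $\mathcal K\le C\delta^2\int_0^\infty|r_t|t^{-2H}dt\le C\delta^2$. Both densities are Gaussian and lie in a fixed class $\mathcal H_d(\beta,L_0)$, and
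\[
\pi_{b_1}(0)=\big(1+\delta\theta^{-1}T^{-1/2}\big)^{dH}\pi_0(0)\ge\pi_0(0)+c\delta T^{-1/2}.
\]

\medskip\noindent\textbf{Step 3: the term $\eps^2$ when $dH\ge1$.} Take $\bar x=0$ and define a set of scales by
\[
\mathcal S=\{h_q\}\quad\text{if }\iota=0,\qquad\mathcal S=\big\{2^jh_q:\ j\in\mathbb Z_+,\ 2^jh_q\le\sqrt{h_qh_{q+1}}\big\}\quad\text{if }\iota=1 .
\]
Its cardinality is $J\asymp(\log T)^\iota$. All $s\in\mathcal S$ satisfy $h_q\le s\le h_{q+1}$ and $s^{q-\nu}=h_q^{q-\nu}$, and $\max\mathcal S\to0$ as $T\to\infty$. By \eqref{epsD},
\begin{equation}\label{budget}
\mathfrak k:=\delta^2\eps^2h_q^{q-\nu}\mathfrak h/J\le C\delta^2/T .
\end{equation}

Write $x'=(x_1,\dots,x_q)$. Fix a nonzero smooth even function $\psi\ge0$ on $\R^q$, supported in $\{1/2<|x'|<1\}$. Fix also a smooth even function $\chi\ge0$ on $\R$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Set
\[
f_s(x)=-s^{-\nu}x_1\,\psi(x'/s)\prod_{q<i\le d}\chi(x_i/h_i)\ \mathsf C\mathbf u_1,\qquad f=\frac{\delta\eps}J\sum_{s\in\mathcal S}f_s .
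\]
The $f_s$ are odd and have disjoint supports, and $f_s$ is supported in a box of volume $Cs^q\mathfrak h$. With $\bar h_i=h_i\vee h_q$ and $\bar h^{\mu}=\prod_i\bar h_i^{\mu_i}$,
\begin{equation}\label{fder}
\|\partial^\mu f_s\|_\infty\le Cs^{1-\nu}\bar h^{-\mu},\qquad\|\nabla\partial^\mu f_s\|_\infty\le Cs^{-\nu}\bar h^{-\mu}.
\end{equation}
Since $\alpha_q\ge\nu$, we have $\eps\le h_q^\nu$. Hence $[f]_{\rm Lip}\le C\delta$, and $f$ is admissible for small $\delta$. The effect of $f$ on the density is described by the next result, proved in Appendix \ref{a:pert}.

\begin{proposition}\label{p:pert}
Fix a small $\delta>0$. For $T$ large enough,
\[
\pi_{b_1}(0)-\pi_0(0)\ge c\delta\eps,\qquad\|\partial^\mu(\pi_{b_1}-\pi_0)\|_\infty\le C\eps\,\bar h^{-\mu}\quad\text{for }|\mu|\le m_0 .
\]
\end{proposition}

As $\bar h_i\ge\eps^{1/\beta_i}$, this gives $\|\partial_i^k(\pi_{b_1}-\pi_0)\|_\infty\le C\eps^{1-k/\beta_i}$ for $k\le m_0$. For $k=\lfloor\beta_i\rfloor$, an increment of length $t$ of this derivative in direction $i$ is therefore at most
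\[
C\eps^{1-k/\beta_i}\big(1\wedge|t|\eps^{-1/\beta_i}\big)\le C|t|^{\beta_i-k}.
\]
So $\pi_{b_1}\in\mathcal H_d(\beta,L_0)$ for a fixed $L_0$. By \eqref{budget}, it remains to prove that $\mathcal K\le CT\mathfrak k$. We use \eqref{norm}.

\smallskip\emph{Case $H=1/2$.} Here $q=\nu=2$, and $\E|f(Z_0)|^2\le C(\delta\eps/J)^2\sum_ss^{-2}s^2\mathfrak h=C\mathfrak k$.

\smallskip\emph{Case $H>1/2$.} Here $J=1$ and $s=h_q$. The difference $f(Z_t)-f(Z_0)$ vanishes unless $Z_0$ or $Z_t$ is in the support of $f$. By \eqref{cond} and \eqref{fder},
\[
\E|f(Z_t)-f(Z_0)|^2\le C\delta^2\eps^2s^{2-2\nu+q}\mathfrak h\,(1\wedge t^{2H}s^{-2})=C\mathfrak k\,s^{2-\nu}(1\wedge t^{2H}s^{-2}).
\]
Since $\int_0^\infty(1\wedge t^{2H}s^{-2})t^{-2H}dt=Cs^{\nu-2}$, pairs of times in $[-T,T]$ contribute at most $CT\mathfrak k$. Pairs with one time outside $[-T,T]$ contribute at most $CT^{2-2H}\E|f(Z_0)|^2\le CT\mathfrak k\,s^{2-\nu}\le CT\mathfrak k$.

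\smallskip\emph{Case $H<1/2$.} We have $\mathcal K\le CT\int_0^\infty|\E\langle f(Z_0),f(Z_t)\rangle|\,t^{-2H}dt$. As $f$ is odd, $f(Z_0)$ is centred. By Proposition \ref{p:cov}, the integral over $t\ge1$ is at most
\[
C\|f\|_1^2\le C\Big(\frac{\delta\eps}Jh_q^{q-\nu}\mathfrak h\sum_{s\in\mathcal S}s\Big)^2\le C\mathfrak k .
\]
For $t\le1$ and $s\le s'$ in $\mathcal S$, Lemma \ref{l:dens}(i) gives
\[
\E\big[|f_s(Z_0)||f_{s'}(Z_t)|\big]\le C(ss')^{1-\nu}s^q\mathfrak h\,(1\wedge s't^{-H})^q .
\]
The same bound holds with $Z_0$ and $Z_t$ exchanged, since the pair is exchangeable. We have $\int_0^1(1\wedge s't^{-H})^qt^{-2H}dt\le C(s')^{\nu-2}$. So the integral over $t\le1$ is at most
\[
C\Big(\frac{\delta\eps}J\Big)^2h_q^{q-\nu}\mathfrak h\sum_{s\le s'}\frac s{s'}\le C\mathfrak k .
\]
This completes Step 3. The three steps bound the minimax risk from below by $c\max(T^{2H-2},\eps^2)$, which proves the theorem.\qed

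\begin{thebibliography}{99}\small
\bibitem{AT} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{AG} C. Amorino and A. Gloter. Minimax rate of estimation for invariant densities associated to continuous stochastic differential equations over anisotropic H\"older classes. arXiv:2110.02774.
\bibitem{ANPS} C. Amorino, E. Nualart, F. Panloup and J. Sieber. Fast convergence rates for estimating the stationary density in SDEs driven by a fractional Brownian motion with semi-contractive drift. arXiv:2408.15904.
\bibitem{AGRT} L. Anzeletti, L. Galeati, A. Richard and E. Tanr\'e. On the density of singular SDEs with fractional noise and applications to McKean--Vlasov equations. arXiv:2506.11900.
\bibitem{BKPV} K. Bertin, N. Klutchnikoff, F. Panloup and M. Varvenne. Adaptive estimation of the stationary density of a stochastic differential equation driven by a fractional Brownian motion. arXiv:2003.05167.
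\bibitem{CL} J. V. Castellana and M. R. Leadbetter. On smoothed probability density estimation for stationary processes. \emph{Stochastic Process. Appl.} 21, 1986.
\bibitem{CKM} P. Cheridito, H. Kawaguchi and M. Maejima. Fractional Ornstein--Uhlenbeck processes. \emph{Electron. J. Probab.} 8, 2003.
\bibitem{DR} A. Dalalyan and M. Rei\ss. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137, 2007.
\bibitem{DeRo} A. Debussche and M. Romito. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields} 158, 2014.
\bibitem{FP} N. Fournier and J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16, 2010.
\bibitem{Hai} M. Hairer. Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.} 33, 2005.
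\bibitem{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{KS} I. Karatzas and S. E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. Second edition, Springer, 1991.
\bibitem{Kut} Yu. A. Kutoyants. \emph{Statistical Inference for Ergodic Diffusion Processes}. Springer, 2004.
\bibitem{LPS} X.-M. Li, F. Panloup and J. Sieber. On the (non-)stationary density of fractional-driven stochastic differential equations. arXiv:2204.06329.
\bibitem{LS} X.-M. Li and J. Sieber. Slow-fast systems with fractional environment and dynamics. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{NS} I. Norros and E. Saksman. Local independence of fractional Brownian motion. arXiv:0711.4809.
\bibitem{NO} D. Nualart and Y. Ouknine. Regularization of differential equations by fractional noise. \emph{Stochastic Process. Appl.} 102, 2002.
\bibitem{OT} C. Olivera and C. Tudor. Existence and Besov regularity of the density for a class of SDEs with Volterra noise. arXiv:1805.08530.
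\bibitem{PP} G. Pag\`es and F. Panloup. Convergence rate of the occupation measure of classes of ergodic processes toward their invariant distribution in mean Wasserstein distance. arXiv:2605.05986.
\bibitem{PR} F. Panloup and A. Richard. Sub-exponential convergence to equilibrium for Gaussian driven stochastic differential equations with semi-contractive drift. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{PT} V. Pipiras and M. S. Taqqu. Integration questions related to fractional Brownian motion. \emph{Probab. Theory Related Fields} 118, 2000.
\bibitem{SKM} S. G. Samko, A. A. Kilbas and O. I. Marichev. \emph{Fractional Integrals and Derivatives}. Gordon and Breach, 1993.
\bibitem{Shi} A. Shirikyan. Controllability implies mixing. I. Convergence in the total variation metric. \emph{Russian Math. Surveys} 72, 2017.
\bibitem{Str} C. Strauch. Adaptive invariant density estimation for ergodic diffusions over anisotropic classes. \emph{Ann. Statist.} 46, 2018.
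\bibitem{Taq} M. S. Taqqu. Weak convergence to fractional Brownian motion and to the Rosenblatt process. \emph{Z. Wahrsch. Verw. Gebiete} 31, 1975.
\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{p:pert}}\label{a:pert}

Let $n=\lceil(\log T)^{2/\gamma}\rceil$. Let $p_n$ be the density at time $0$ of the solution with drift $b_1$ started from $Z_{-n}$ at time $-n$. By Lemma \ref{l:gir}, for every test function $\phi$,
\begin{equation}\label{expand}
\int\phi\,p_n=\E\big[\phi(Z_0)\,e^{I-Q/2}\big]=\int\phi\,\pi_0+\E[\phi(Z_0)I]+\E[\phi(Z_0)\mathsf R],
\end{equation}
where
\[
v=\sigma^{-1}\DD(f(Z)\one_{[-n,0]}),\quad I=\int_{-n}^0\langle v,dW\rangle,\quad Q=\int_{-n}^0|v_t|^2dt,\quad\mathsf R=e^{I-Q/2}-1-I .
\]
We show that $\pi_{b_1}-p_n$ is negligible, that the term in $I$ has order $\eps$, and that the term in $\mathsf R$ is $O(\eps^{3/2})$. Throughout, $T$ is large.

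\subsection{Truncation}

By Proposition \ref{p:erg}, $\|\pi_{b_1}-p_n\|_1\le Ce^{-c(\log T)^2}$. Splitting along $e_0$, each of these two densities takes the form
\[
y\mapsto\E\big[\varphi(\Psi^{-1}(y))\det\nabla\Psi^{-1}(y)\big],
\]
where $\Psi$ is a random map satisfying \eqref{Psi}. The drift $b_1$ is $\ell$-Lipschitz, and each of its higher derivatives is bounded by a power of $T$. Differentiating the equation in $z$ and using Gronwall's lemma, we see that each derivative of $\Psi$, and hence of $\Psi^{-1}$, is bounded by a deterministic power of $T$. The same is then true of each derivative of $\pi_{b_1}$ and $p_n$.

By mollification at scale $r$, a smooth function $u$ satisfies
\[
\|\partial^\mu u\|_\infty\le Cr^{-d-|\mu|}\|u\|_1+Cr\|\nabla\partial^\mu u\|_\infty .
\]
Taking for $r$ a large negative power of $T$, we obtain
\begin{equation}\label{A1}
\|\partial^\mu(\pi_{b_1}-p_n)\|_\infty\le C\eps^2 .
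\end{equation}

\subsection{The linear term}

For a deterministic $k$ supported in $[-n,0]$, shifting $W$ by $\int\sigma^{-1}\DD k$ shifts $\sigma B$ by $\int k$, and hence shifts $Z_0$ by $\int_{-n}^0e^{\theta u}k(u)\,du$. Only the part of the shift before time $0$ affects $Z_0$. The duality between the It\^o integral and the Malliavin derivative therefore gives
\[
\E[\phi(Z_0)I]=\int_0^ne^{-\theta t}\,\E\langle\nabla\phi(Z_0),f(Z_{-t})\rangle\,dt .
\]
By \eqref{cond} and an integration by parts, this equals $\int\phi\,\Lambda f$, where
\begin{equation}\label{Lambda}
\Lambda f(y)=-\int_0^ne^{-\theta t}\Big(r_t\,\pi_0(y)\,\E\big[\dv f(r_ty+\varsigma_t\mathsf N)\big]+\big\langle\nabla\pi_0(y),\E\big[f(r_ty+\varsigma_t\mathsf N)\big]\big\rangle\Big)dt .
\end{equation}

We claim that, for $s\in\mathcal S$, $z\in\R^d$ and $0<\varsigma\le1$,
\begin{equation}\label{heat}
\big|\E[\partial^\mu\dv f_s(z+\varsigma\mathsf N)]\big|+\big|\E[\partial^\mu f_s(z+\varsigma\mathsf N)]\big|\le Cs^{-\nu}\bar h^{-\mu}(1\wedge s/\varsigma)^{q+1}.
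\end{equation}
For $\varsigma\le s$ this is \eqref{fder}. For $\varsigma>s$, Gaussian integration by parts turns the first expectation into $\varsigma^{-1}\E\langle\mathsf C^{-1}\mathsf N,\partial^\mu f_s(z+\varsigma\mathsf N)\rangle$. Both terms are then bounded using \eqref{fder} and
\[
\E\big[(1+|\mathsf N|)\one_{\{|z'+\varsigma\mathsf N'|\le s\}}\big]\le C(s/\varsigma)^q .
\]
This proves \eqref{heat}. As $q+1>\nu$, we have $\int_0^\infty e^{-\theta t}(1\wedge s/\varsigma_t)^{q+1}dt\le Cs^\nu$. Leibniz' rule in \eqref{Lambda} now gives $\|\partial^\mu\Lambda f_s\|_\infty\le C\bar h^{-\mu}$, whence
\begin{equation}\label{A2}
\|\partial^\mu\Lambda f\|_\infty\le C\delta\eps\,\bar h^{-\mu}.
\end{equation}

At the origin $\nabla\pi_0$ vanishes. Integrating by parts and using $\langle\mathsf C\mathbf u_1,\mathsf C^{-1}x\rangle=x_1$, we get
\[
\Lambda f_s(0)=\pi_0(0)\,s^{-\nu}\int x_1^2\,\psi(x'/s)\prod_{q<i\le d}\chi(x_i/h_i)\ \mathsf g(x)\,dx,
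\qquad\mathsf g(x)=\int_0^n\frac{e^{-\theta t}r_t}{\varsigma_t^{d+2}}\,\pi_0\Big(\frac x{\varsigma_t}\Big)dt .
\]
Choose $t_1>0$ such that $r_t\ge1/2$ on $[0,t_1]$. The times $t>t_1$ contribute $O(1)$ to $\mathsf g(x)$. On $[0,t_1]$ the integrand is positive, and for small $x$ the times $t\in[|x|^\nu,2|x|^\nu]$ contribute at least $c|x|^{\nu-d-2}$. Since $\nu\le d$, it follows that $\mathsf g(x)\ge c|x|^{\nu-d-2}$ in a fixed neighbourhood of $0$.

For large $T$ this neighbourhood contains the supports of all the $f_s$. Restricting the integral to $|x_i|\le s$ for $i>q$, we find $\Lambda f_s(0)\ge cs^{-\nu}s^{d+2}s^{\nu-d-2}=c$. Thus
\begin{equation}\label{A3}
\Lambda f(0)\ge c\delta\eps .
\end{equation}

\subsection{The remainder}

Let $\varrho=p_n-\pi_0-\Lambda f$, so that $\int\phi\varrho=\E[\phi(Z_0)\mathsf R]$ by \eqref{expand}. We differentiate $\varrho$ by shifting the noise.

Let $e=e_{0,1}$ and $g=\DD(\dot e+\theta e)\in L^2$. For $z\in\R^d$, shifting $W$ by $\sigma^{-1}z\int g$ turns $Z$ into $Z+ze$. It turns $v,I,Q,\mathsf R$ into
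\[
v^z=\sigma^{-1}\DD\big(f(Z+ze)\one_{[-n,0]}\big),\qquad I^z=\int_{-n}^0\langle v^z_t,dW_t+\sigma^{-1}z\,g(t)dt\rangle,\qquad Q^z=\int_{-n}^0|v^z_t|^2dt,
\]
and $\mathsf R^z=\exp(I^z-Q^z/2)-1-I^z$. By the Cameron--Martin formula,
\begin{equation}\label{shift}
\int\phi(y)\varrho(y+z)\,dy=\E\big[\phi(Z_0)\,\mathsf R^z\Upsilon^z\big],
\end{equation}
where $\Upsilon^z=\exp\big(-\langle\sigma^{-1}z,\int g\,dW\rangle-\frac12|\sigma^{-1}z|^2\|g\|_2^2\big)$.

\begin{lemma}\label{l:v}
Let $p\ge1$, $\eta>0$ and let $\mu$ be a multi-index. For large $T$ and all $|z|\le1$,
\[
\big\|\,\|\partial_z^\mu v^z\|_{L^2(\R)}\big\|_p\le C_\eta\,\eps^{1-\eta}\bar h^{-\mu},\qquad\E[\exp(pQ^z)]\le C .
\]
\end{lemma}

\begin{proof}
For $s\in\mathcal S$, set
\[
k_s(t)=s^{\nu-1}\bar h^\mu\,e(t)^{|\mu|}\,\partial^\mu f_s(Z_t+ze(t))\,\one_{[-n,0]}(t).
\]
Then
\begin{equation}\label{vk}
\|\partial^\mu_zv^z\|_{L^2(\R)}\le C\eps\,\bar h^{-\mu}\,\frac1J\sum_{s\in\mathcal S}s^{1-\nu}\|k_s\|_* .
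\end{equation}
By \eqref{fder}, $|k_s|\le C$. Moreover $k_s$ vanishes outside $E_s=\{t\in[-n,0]:|Z'_t+z'e(t)|\le s\}$. Let $O_s=\Leb(E_s)$. Applying Lemma \ref{l:dens}(i) at successive times and using $q\ge\nu$, we get for every integer $m\ge1$
\begin{equation}\label{occ}
\E[O_s^m]\le m!\Big(C\int_0^n\Big(1\wedge\frac s{1\wedge t^H}\Big)^qdt\Big)^m\le m!\,\big(Cs^\nu(n+|\log s|)\big)^m .
\end{equation}

If $H\le1/2$, then \eqref{norm} gives $\|k_s\|_*^2\le CO_s^{2-2H}$.

If $H>1/2$, fix $H'\in(H-\frac12,H)$ and set $\varkappa=(2H-1)/H'\in(2-\nu,2)$. Let $\Xi$ be $1$ plus the sum of the $H'$-H\"older seminorms of $Z$ on the $n$ unit intervals of $[-n,0]$. By Jensen's inequality and Fernique's theorem, $\E[\exp(c\,\Xi^2/n^2)]\le C$. By \eqref{fder}, for $t,u\in[-n,0]$,
\[
|k_s(t)-k_s(u)|\le C\big(1\wedge\Xi|t-u|^{H'}/s\big)\big(\one_{E_s}(t)+\one_{E_s}(u)\big).
\]
These pairs of times contribute at most $CO_s(\Xi/s)^\varkappa$ to \eqref{norm}. Pairs with one time outside $[-n,0]$ contribute at most $C\int_{E_s}(|t|^{1-2H}+(t+n)^{1-2H})dt\le CO_s^{2-2H}$.

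So, for every $H$,
\begin{equation}\label{kbound}
\|k_s\|_*^2\le CO_s^{2-2H}+C\one_{\{H>1/2\}}\,O_s\,(\Xi/s)^\varkappa .
\end{equation}
Recall that $s\ge\eps$, that $n$ grows like a power of $|\log\eps|$, and that $\varkappa$ may be chosen arbitrarily close to $2-\nu$. By \eqref{occ} and \eqref{kbound}, the $L^p$ norm of $\|k_s\|_*$ is then at most $C_\eta s^{\nu-1}\eps^{-\eta}$. With \eqref{vk}, this proves the first bound.

For the second bound, use \eqref{vk} and \eqref{kbound} with $\mu=0$, $O_s\le n$ and $\eps s^{1-\nu}\le h_q$. This gives
\[
Q^z\le Cn^2h_q^2+C\one_{\{H>1/2\}}\,n^3h_q^{2-\varkappa}\,\Xi^2/n^2 .
\]
Both $n^2h_q^2$ and $n^3h_q^{2-\varkappa}$ tend to $0$, and the claim follows.
\end{proof}

Take $\eta=1/8$. By Lemma \ref{l:v} and the Burkholder--Davis--Gundy and H\"older inequalities, for $|z|\le1$,
\begin{equation}\label{IQ}
\|\partial^\mu_zI^z\|_p\le C\eps^{7/8}\bar h^{-\mu},\qquad\|\partial_z^\mu Q^z\|_p\le C\eps^{7/4}\bar h^{-\mu}.
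\end{equation}
Let $S^z=I^z-Q^z/2$. We also have $\|\exp(S^z)\|_p\le C$. Indeed, $S^z\le\int_{-n}^0\langle v^z,dW\rangle+C$, and the Cauchy--Schwarz inequality and the exponential supermartingale give
\[
\E\exp\Big(p\int_{-n}^0\langle v^z,dW\rangle\Big)\le\big(\E\exp(2p^2Q^z)\big)^{1/2}.
\]
These bounds are uniform in $z$. With Taylor's formula, they justify differentiation in $z$ in $L^p$, up to any fixed order.

Write $\mathsf R^z=(\exp(S^z)-1-S^z)-Q^z/2$. The bracket is bounded by $(S^z)^2(1+\exp(S^z))$. Its derivative of order $\mu\ne0$ is the sum of $(\exp(S^z)-1)\partial^\mu_zS^z$ and of terms equal to $\exp(S^z)$ times a product of at least two derivatives of $S^z$, whose orders add up to $\mu$. Each term is thus at least quadratic in $S^z$ and its derivatives, and \eqref{IQ} gives
\[
\|\partial^\mu_z\mathsf R^z\|_p\le C\eps^{7/4}\bar h^{-\mu}.
\]
The same bound holds for $\mathsf R^z\Upsilon^z$. Now differentiate \eqref{shift} at $z=0$. As $\pi_0$ is bounded, H\"older's inequality and duality give
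\[
\|\partial^\mu\varrho\|_p\le C\eps^{7/4}\bar h^{-\mu}.
\]
For $p>d$, Sobolev's inequality, rescaled by $\bar h_i$ in direction $i$, reads
\[
\|u\|_\infty\le C\Big(\prod_i\bar h_i\Big)^{-1/p}\Big(\|u\|_p+\sum_i\bar h_i\|\partial_iu\|_p\Big).
\]
We have $\prod_i\bar h_i\ge\eps^d$. Taking $p=4d$ and $u=\partial^\mu\varrho$, we obtain
\begin{equation}\label{A4}
\|\partial^\mu\varrho\|_\infty\le C\eps^{3/2}\bar h^{-\mu}.
\end{equation}
Finally, $\pi_{b_1}-\pi_0=(\pi_{b_1}-p_n)+\Lambda f+\varrho$. Proposition \ref{p:pert} follows from \eqref{A1}, \eqref{A2}, \eqref{A3} and \eqref{A4}.\qed

\section{Proof of Proposition \ref{p:bias}}\label{a:bias}

We freeze the drift on a short final interval. This device is due to Fournier and Printems \cite{FP} and Debussche and Romito \cite{DeRo}, and was applied to fractional noise in \cite{OT}. Other regularity results for the density can be found in \cite{LPS,AGRT}. Here we need a bound in the supremum norm with the exact exponent $1/H$.

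Let $X$ be stationary. For $0<r\le\tau$, set
\[
X^{(r)}=X_{-\tau}+\int_{-\tau}^0b(X_{u\wedge(-r)})\,du+\sigma(B_0-B_{-\tau}),
\]
and let $\pi^{(r)}$ be its density. Splitting along $e_0$ shows that $\pi^{(\tau)}$ is a mixture of translates of $\varphi$, so that $\|\partial^\mu\pi^{(\tau)}\|_\infty\le C$. We claim that
\begin{equation}\label{dyadic}
\|\partial^\mu(\pi^{(r)}-\pi^{(2r)})\|_\infty\le Cr^{1-|\mu|H},\qquad r\le\tau/2 .
\end{equation}

Split along the two tents $e_{0,\tau}$ and $e_{0,r}$, with coefficients $\zeta$ and $\zeta'$. Let $\varphi_r$ be the density of $\zeta'$. Set
\[
Y=X^{(r)}-X^{(2r)},\qquad U_\vartheta=X^{(2r)}+\vartheta Y-\zeta',\quad\vartheta\in[0,1].
\]
The path $X$ on $[-\tau,-r]$ does not involve $\zeta'$, so $Y$ and $U_\vartheta$ are independent of $\zeta'$. Hence
\begin{equation}\label{diff}
\pi^{(r)}(y)-\pi^{(2r)}(y)=-\int_0^1\E\langle\nabla\varphi_r(y-U_\vartheta),Y\rangle\,d\vartheta .
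\end{equation}
Given $\G$, the path $X$ on $[-\tau,-r]$ is a $2$-Lipschitz function of $\zeta$, so the map $\zeta\mapsto U_\vartheta$ satisfies \eqref{Psi}. By the equation and \eqref{ly1},
\[
|Y|\le2\ell r\osc(X;[-2r,-r])\le Cr\,(\Omega_r+r|\zeta|),
\]
where
\[
\Omega_r=\osc(\omega;[-2r,-r])+r\big(1+|X_{-\tau}|+\osc(\omega;[-\tau,-r])\big).
\]
The variable $\Omega_r$ is $\G$-measurable. Since $\omega=\sigma B-\zeta e_{0,\tau}$ on $[-\tau,-r]$, we have $\E[\Omega_r]\le Cr^H$. By \eqref{smooth}, it follows that $\E[|Y||F(U_\vartheta)|]\le Cr^{1+H}\|F\|_1$ for every $F$. We differentiate \eqref{diff} and use $\|\nabla\partial^\mu\varphi_r\|_1\le Cr^{-(|\mu|+1)H}$. This proves \eqref{dyadic}.

Let $r_j=2^{-j}\tau$. By \eqref{dyadic}, the series $\pi^{(\tau)}+\sum_{j\ge1}(\pi^{(r_j)}-\pi^{(2r_j)})$ converges uniformly. Since $X^{(r)}\to X_0$ as $r\to0$, its sum $\pi$ is a bounded continuous density of $X_0$.

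Let $\mathsf K_i$ denote convolution with $h_i^{-1}K(\cdot/h_i)$ in the $i$th variable. By Taylor's formula,
\[
\|\mathsf K_iu-u\|_\infty\le C\min\big(\|u\|_\infty,\ h_i^{m_0}\|\partial_i^{m_0}u\|_\infty\big).
\]
We apply this to each term of the series. Since $m_0H>1$,
\[
\|\mathsf K_i\pi-\pi\|_\infty\le Ch_i^{m_0}+C\sum_{j\ge1}\min\big(r_j,\ h_i^{m_0}r_j^{1-m_0H}\big)\le Ch_i^{\nu}.
\]
If $\pi\in\mathcal H_d(\beta,L)$, Taylor's formula also gives $\|\mathsf K_i\pi-\pi\|_\infty\le Ch_i^{\beta_i}$, so the bound is $Ch_i^{\alpha_i}$. To conclude, we write
\[
\mathbb K_h*\pi-\pi=\sum_{i=1}^d\mathsf K_1\cdots\mathsf K_{i-1}(\mathsf K_i\pi-\pi)
\]
and note that each $\mathsf K_i$ has norm at most $\|K\|_1$ on $L^\infty$.\qed

\end{document}
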